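\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,fullpage,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact Lagrangian controllability \\ of a $3$D perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

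\begin{abstract}
We determine which displacements of a ball of irrotational fluid can be produced exactly by a boundary control for the three-dimensional Euler equation, the ball being required to stay in the domain. They are precisely the real-analytic embeddings that preserve volume and orientation. Starting from rest, each of them is realized in any given time by a smooth potential flow controlled on an arbitrary open part of the boundary. If this part meets every boundary component, the initial and final velocities can also be prescribed, provided they are irrotational near the ball. In particular, exact Lagrangian controllability, which fails between smooth spheres, holds between analytic ones for such data.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
Let $\Omega\subset\R^3$ be a smooth bounded connected open set with outward normal $n$, and let $\Gamma$ be a nonempty open subset of $\partial\Omega$. We study the Euler system
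\begin{equation}\label{euler}
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla p=0,\quad \dv u=0&&\text{in }[0,T]\times\Omega,\\
&u\cdot n=0&&\text{on }[0,T]\times(\partial\Omega\setminus\Gamma).
\end{aligned}
\end{equation}
Nothing is imposed on $\Gamma$: the trace of the solution there is the control. Coron \cite{Co} in dimension $2$ and Glass \cite{Gl} in dimension $3$ proved that the velocity is exactly controllable when $\Gamma$ meets every component of $\partial\Omega$. The Lagrangian problem, introduced by Glass and Horsin \cite{GH1,GH2}, is to bring a given set of particles to a given position without letting it leave $\Omega$.

It is proved in \cite{GH2} that a smooth contractible sphere can be carried, in small time, arbitrarily close to any other one enclosing the same volume. The same paper shows that the target cannot in general be attained: an irrotational incompressible velocity is analytic in space, so it keeps an analytic sphere analytic. Later work has dealt with approximate controllability, by constructive methods \cite{HK}, for the Stokes system \cite{GH3} and for the Navier--Stokes system \cite{Ne,LSZ,HLS}. Exact results are known in other settings. Agrachev and Caponigro \cite{AC} reach diffeomorphisms when the controls are arbitrary functions of the position, and Huang \cite{Hu} prescribes the deformation gradient at one particle with Beltrami flows on the torus. To our knowledge, the set of configurations of a three-dimensional fluid region that are exactly reachable from the boundary has not been described.

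In this paper we describe it for a ball of irrotational fluid. Analyticity turns out to be the only dynamical obstruction, even if one prescribes the final position of every particle of the ball.

\subsection{Notations and definitions}
The flow of $u$ is denoted by $\phi^u(t,s,x)$, and the time-one map of an autonomous field $X$ by $e^X$. We put $[X,Y]=(X\cdot\nabla)Y-(Y\cdot\nabla)X$. The open $\eta$-neighborhood of a set $A$ is $V_\eta(A)$, and $B_r\subset\R^3$ is the open ball of center $0$ and radius $r$. A \emph{smooth ball} is the image of $\ov B_1$ by a smooth embedding. By Alexander's theorem, every smoothly embedded $2$-sphere bounds one.

\begin{definition}
A field $\nabla h$ is \emph{admissible} if $h\in C^\infty(\ov\Omega)$ is harmonic and $\partial_nh=0$ on $\partial\Omega\setminus\Gamma$. A \emph{potential flow} is a field $\nabla\theta$, $\theta\in C_0^\infty((0,1)\times\ov\Omega)$, which is admissible at each time.
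\end{definition}

A potential flow solves \eqref{euler} with $p=-\partial_t\theta-|\nabla\theta|^2/2$. Potential flows can be concatenated and reversed. A \emph{word} $e^{t_nY_n}\circ\dots\circ e^{t_1Y_1}$ in admissible fields $Y_j$ is the time-one map of a potential flow.

Points of $\C^3$ are written $z=x+\ii y$. The product $z\cdot w$ is bilinear, and $\zeta$ is \emph{isotropic} if $\zeta\cdot\zeta=0$. A set is \emph{symmetric} if it is invariant under conjugation. We put $f^*(z)=\ov{f(\bar z)}$ and $\Re f=(f+f^*)/2$, and call $f$ \emph{real} if $f^*=f$. The supremum norm on $E$ is $\|\cdot\|_E$, and
\[
H_E(\zeta)=\sup_{z\in E}\re\zeta\cdot z .
\]
For $E$ open and symmetric, $\cV(E)$ is the space of bounded real holomorphic divergence-free fields on $E$. The set $\cD(E,\eps)$ consists of the real holomorphic maps $\varphi:E\to\C^3$ with Jacobian $1$ and $\|\varphi-\id\|_E\le\eps$. Both carry the topology of locally uniform convergence.

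\begin{definition}
An \emph{operator from $E$ to $E'$} is a continuous map $\varphi\mapsto\rho$ from $\cD(E,\eps_0)$, for some $\eps_0>0$, to $\cD(E',1)$, such that $\|\rho-\id\|_{E'}\to0$ as $\|\varphi-\id\|_E\to0$.
\end{definition}

For instance, inversion is an operator from $E$ to any symmetric open $E'\Subset E$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $D\subset\Omega$ be a smooth ball, $\Psi:D\to\Omega$ a map and $T>0$. Let $u_0,u_1\in C^\infty(\ov\Omega;\R^3)$ be divergence-free and tangent to $\partial\Omega\setminus\Gamma$, with $\curl u_0=0$ near $D$. Assume either that $u_0$ and $u_1$ are gradients (for instance zero), or that $\Gamma$ meets every component of $\partial\Omega$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] There is a solution $(u,p)\in C^\infty([0,T]\times\ov\Omega)$ of \eqref{euler} such that $u(0)=u_0$, $u(T)=u_1$,
\[
\phi^u(t,0,D)\subset\Omega\ \text{ for all }t\in[0,T],\qquad \phi^u(T,0,\cdot)=\Psi\ \text{ on }D.
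\]
\item[(ii)] $\Psi$ extends to a real-analytic embedding of a neighborhood of $D$ with Jacobian $1$, and $\curl u_1=0$ near $\Psi(D)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\gamma_0,\gamma_1$ be real-analytic embedded $2$-spheres bounding balls $D_0,D_1\subset\Omega$ of equal volume. Let $\Gamma$ and $u_0$ be as in Theorem \ref{main}, with $D=D_0$ and $u_1=0$. For every $T>0$ there is a smooth solution of \eqref{euler} from $u_0$ to $0$ which keeps $\gamma_0$ in $\Omega$ and satisfies $\phi^u(T,0,\gamma_0)=\gamma_1$.
\end{corollary}

\begin{remark}
When $u_0$ and $u_1$ are gradients, the solution we construct is irrotational throughout $\Omega$. For example, a round ball of fluid can be given any net rigid rotation by a motion without vorticity. Since $\Delta u=0$, these flows also solve the Navier--Stokes equation, with a Dirichlet control on the whole boundary.
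\end{remark}

\begin{remark}
We do not treat initial vorticity inside $D$, which the approximate result of \cite{GH2} allows. The proof gives no bound on the size of the control.
\end{remark}

The strategy is as follows. Approximate controllability leaves an error which is holomorphic and close to the identity on a thin complex neighborhood $U$ of $D$. We show that any such error is \emph{exactly} reachable up to a factor that is holomorphic on a larger domain. This factor depends compactly on the error, and Schauder's theorem eliminates it.

To enlarge the domain, we first work near one point outside $\ov\Omega$, on a polyhedron of $\C^3$ whose relevant faces have isotropic normals. There, the exponential fields that we need are brackets of harmonic gradients with no exponential loss in norm, so an iteration converges to a smooth control. We then carry each piece of $\partial U$ to that point along a thin complex tentacle, while the real particles remain in $\Omega$.

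Several ideas are borrowed from complex analysis: approximation by flows and brackets from Anders\'en--Lempert theory \cite{An,AL}, the splitting of maps by a rapidly convergent iteration from Forstneri\v c \cite{Fo}, the exposing of boundary points from \cite{FW,DFW}, and Grauert's bump method. The versions needed here are proved below.

Section \ref{S2} deals with potential flows. In Section \ref{S3} we take $u_0$ and $u_1$ into account by the return method of \cite{Co,Gl}, and prove Theorem \ref{main}.

\section{Potential flows}\label{S2}

On each component of $\partial\Omega$ that meets $\Gamma$, push a small piece of $\Gamma$ outwards. This gives a smooth bounded domain $\hO\supset\Omega$ whose boundary coincides with $\partial\Omega$ near $\partial\Omega\setminus\Gamma$. Fix a round open ball $\omega\Subset\hO\setminus\ov\Omega$ and put $\Omega^\sharp=\hO\setminus\ov\omega$. A \emph{chart} of $\ov B_r$ is a real-analytic embedding with Jacobian $1$ of a neighborhood of $\ov B_r$ into $\Omega^\sharp$. This section is devoted to the following result.

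\begin{proposition}\label{P1}
Let $\iota_0,\iota_1$ be charts of $\ov B_1$ with values in $\Omega$, and let $K=\ov B_r$, $r<1$. There is a potential flow which keeps $\iota_0(K)$ in $\Omega$ and whose time-one map $\Phi$ satisfies $\Phi\circ\iota_0=\iota_1$ on $K$.
\end{proposition}

\subsection{Harmonic fields and their brackets}
Fix $e_\omega\in C_0^\infty(\omega)$ of integral $1$. For $f\in L^2(\hO)$, let $\cN f$ be the solution with zero mean of
\[
\Delta\cN f=f-\Big(\int f\Big)e_\omega\ \text{ in }\hO,\qquad \partial_n\cN f=0\ \text{ on }\partial\hO .
\]
The fields of $\cH=\{\nabla\cN f:f\in L^2(\omega)\}$ are admissible, and harmonic in $\Omega^\sharp$.

Recall that the harmonic functions on a real open set extend holomorphically to a fixed complex neighborhood of it, with local bounds in terms of their $L^2$ norm. For $B_\Lambda$, this neighborhood contains $\{|z|\le\Lambda/2\}$. The next lemma is a Neumann version of the quantitative Runge theorem of R\"uland and Salo \cite{RS}.

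\begin{lemma}\label{runge}
Let $V$ be the interior of a smooth ball and let $V\Subset V'\subset\Omega^\sharp$, with $V'$ open. There is $C$ such that, for $0<\eta<1/2$ and $w$ harmonic in $V'$ with $|w|\le1$, one can find $f\in L^2(\omega)$ with
\[
\|\nabla(\cN f-w)\|_{L^2(V)}\le\eta,\qquad\|f\|_{L^2}\le\eta^{-C}.
\]
\end{lemma}

\begin{proof}
For $g\in L^2(V)^3$, define $v\in H^1(\hO)$ by $\int e_\omega v=0$ and $\int\nabla v\cdot\nabla\psi=\int_Vg\cdot\nabla\psi$ for all $\psi\in H^1(\hO)$. Then $\|v\|_{H^1}\le C\|g\|_{L^2}$ and $\int_Vg\cdot\nabla\cN f=-\int vf$. Take $\psi=\chi w$, where $\chi\in C_0^\infty(V')$ equals $1$ near $\ov V$. The function $v$ is harmonic in the connected set $\hO\setminus\ov V$. Interior propagation of smallness \cite[Section 5]{ARRV} therefore gives, for some $\vartheta\in(0,1)$,
\begin{align*}
\Big|\int_Vg\cdot\nabla w\Big|=\Big|\int v\,\Delta(\chi w)\Big|&\le C\|v\|_{L^2(\supp\nabla\chi)}\\
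&\le C\|v\|_{L^2(\omega)}^\vartheta\|g\|_{L^2}^{1-\vartheta}\le\eta\|g\|_{L^2}+\eta^{-C}\|v\|_{L^2(\omega)}.
\end{align*}
By the Hahn--Banach theorem, $\int_Vg\cdot\nabla w=\int_Vg\cdot g_1-\int_\omega vf$ for all $g$, with $\|g_1\|_{L^2}\le\eta$ and $\|f\|_{L^2}\le\eta^{-C}$. This means that $\nabla w=g_1+\nabla\cN f$ in $V$.
\end{proof}

Let $\zeta_1,\dots,\zeta_k$ be nonzero isotropic vectors spanning $\C^3$ over $\R$. For $\lambda,c\in\R^k$ and $m\in\R^3$, put
\begin{equation}\label{defF}
\zeta(\lambda)=\sum\lambda_j\zeta_j,\qquad g_j=e^{\lambda_j(\zeta_j\cdot z-c_j)},\qquad F^m_\lambda=g_1\cdots g_k\ \zeta(\lambda)\times m .
\end{equation}
The functions $g_j$ are harmonic.

\begin{lemma}\label{brackets}
There is a basis of $\R^3$ and, for each $m$ in it, a nonzero polynomial $\Pi_m$ with the following property. The field $\Pi_m(\lambda)F^m_\lambda$ is a fixed linear combination of Lie monomials of length at most $3k$ in the fields $\nabla\Re g_j$, $\nabla\Re(\ii g_j)$ and in fixed real linear harmonic gradients.

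Consequently, every real polynomial divergence-free field is a locally uniform limit in $\C^3$ of elements of the Lie algebra generated by the real entire harmonic gradients.
\end{lemma}

\begin{proof}
Order the vectors so that $\zeta_1\times\zeta_2\ne0$. A generic $m$ satisfies $\zeta_j\cdot m\neq0$ for all $j$, and $\det(\zeta_l,\zeta_j,m)\ne0$ whenever $\zeta_l\times\zeta_j\ne0$. Then $w_j=\zeta_j\times m$ is independent of $\zeta_j$, since $\zeta_j\times w_j=(\zeta_j\cdot m)\zeta_j$. Choose $n_j$ with $n_j\cdot\zeta_j=1$ and $n_j\cdot w_j=0$, and let $L_j(z)=(n_j\cdot z)w_j$.

The linear field $L_j$ is traceless. Hence it is a combination of symmetric traceless linear fields, which are harmonic gradients, and of brackets of two such fields. With $X_\zeta=e^{\zeta\cdot z}\,\zeta\times m$, a computation gives
\[
[\nabla g_j,L_j]=e^{-\lambda_jc_j}X_{\lambda_j\zeta_j},\qquad [X_\alpha,X_\beta]=-\det(\alpha,\beta,m)\,X_{\alpha+\beta}.
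\]
The iterated bracket of the $k$ fields $[\nabla g_j,L_j]$ is thus $\Pi_m(\lambda)F_\lambda^m$, with
\[
\Pi_m(\lambda)=(-1)^{k-1}\prod_{j=2}^k\det\Big(\sum_{l<j}\lambda_l\zeta_l,\ \lambda_j\zeta_j,\ m\Big).
\]
No factor vanishes identically, which proves the first assertion.

The closure of the complexified Lie algebra therefore contains $X_\zeta$ for all $\zeta\in\C^3$. Differentiating at $\zeta=0$, we see that it contains $\curl(Qm)$ for every polynomial $Q$. It remains to apply $\Re$.
\end{proof}

We realize brackets by group commutators, in the usual way. Let $Y$ be a Lie monomial of length $l$ and let $c\in\R$. There is a word $W_Y(c)$, made of at most $4^l$ flows of the entries of $Y$ with times $\pm|c|^{1/l}$, such that $W_Y(c)=\id+cY+O(|c|^{1+1/l})$. Suppose that the entries are holomorphic and bounded by $M$ on $V_d(E)$, and put $t_0=4^{-l}d/M$. Cauchy's estimate in the complex time variable gives
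\begin{equation}\label{comm}
\|W_Y(c)-\id-cY\|_E\le2d\,\big(|c|^{1/l}/t_0\big)^{l+1}\qquad\text{if }|c|^{1/l}\le t_0/2 .
\end{equation}

\subsection{Approximate control in the complex domain}

\begin{lemma}\label{approx}
For each chart $\iota$ of $\ov B_r$, there is a convex symmetric open neighborhood $W_\iota\subset\C^3$ of $\ov B_r$ with the following property. Let $W\subset W_\iota$ be convex, symmetric and open. Let $X_\tau(t)$ be real holomorphic divergence-free fields on $W$, continuous in $t\in[0,1]$ and in a parameter $\tau$ ranging over a compact metric space. Let $E$ be a compact set whose trajectories stay in $W$, and let $\eta>0$.

Then there is a word $\Phi_\tau$ in fixed fields of $\cH$, with times continuous in $\tau$, such that $\iota^{-1}\circ\Phi_\tau\circ\iota$ is holomorphic near $E$ and within $\eta$ of the time-one map of $X_\tau$ on $E$. Each of its broken trajectories from $E$ stays within $\eta$ of the corresponding trajectory of $X_\tau$.
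\end{lemma}

\begin{proof}
Extend $\iota$ to a biholomorphism. The real compact set $\iota(\ov B_r)$ is polynomially convex, so it has a polynomially convex compact neighborhood in the domain of $\iota^{-1}$. Let $V=\iota(B_{r'})$, with $r'>r$ close to $r$. Choose $W_\iota$ so that $\iota(W_\iota)$ lies in that neighborhood, and in the set to which harmonic functions on $V$ extend.

By Lemmas \ref{runge} and \ref{brackets}, the closure on $\iota(W_\iota)$ of the Lie algebra generated by $\cH$ contains the real polynomial divergence-free fields. If $A$ is a real polynomial $1$-form, then $\iota_*\curl A=\curl(\iota_*A)$ is a limit of such fields, by the Oka--Weil theorem. On the convex set $W$, each $X_\tau(t)$ is a limit of fields $\curl A$.

Using a partition of unity in $(\tau,t)$, we can thus approximate $X_\tau(t)$, uniformly near the trajectories, by a finite sum $\sum c_j(\tau,t)Y_j$. Here the $c_j$ are continuous and the $Y_j$ are Lie monomials in $\iota^*\cH$. By \eqref{comm}, the composition over $j$ of the words $W_{Y_j}(c_j(\tau,t)/n)$ equals $\id+n^{-1}\sum c_j(\tau,t)Y_j+o(1/n)$, uniformly, and its intermediate displacements tend to $0$. Compose these maps for $t=0,1/n,\dots,(n-1)/n$. The lemma follows from the convergence of Euler's scheme.
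\end{proof}

We shall use an explicit correction of the volume. Let $f$ be defined on a ball $B_r$, or holomorphic on an ellipsoid $\{|x|^2+|y|^2/\delta^2<r^2\}$, with Jacobian $C^1$-close to $1$. On a slightly smaller set, put
\begin{equation}\label{hat}
\hat f=f\circ m_f^{-1},\qquad m_f(z)=\Big(\int_0^{z_1}\det df(t,z_2,z_3)\,dt,\ z_2,\ z_3\Big).
\end{equation}
Then $\hat f$ is close to $f$, has Jacobian $1$, and equals $f$ if $f$ has Jacobian $1$. Applying this to polynomial approximations, we see that a smooth embedding into $\Omega^\sharp$ of a neighborhood of $\ov B_r$, with Jacobian $1$, is a $C^1$ limit of charts.

\begin{lemma}\label{global}
Let $\iota_0,\iota_1$ be charts of $\ov B_1$ with values in $\Omega$. There is a complex neighborhood $W$ of $\ov B_1$ such that, for every $\eta>0$, some word $\Phi$ in $\cH$ keeps $\iota_0(\ov B_1)$ in $\Omega$ and satisfies $\iota_1^{-1}\circ\Phi\circ\iota_0\in\cD(W,\eta)$.
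\end{lemma}

\begin{proof}
We first join $\iota_0$ to $\iota_1$ by smooth embeddings with Jacobian $1$ (compare \cite{Kr}). By the disc theorem \cite[Chapter 8]{Hi}, there is a compactly supported diffeotopy $f_t$ of $\Omega$ with $f_1\circ\iota_0=\iota_1$ near $\ov B_{r}$, for some $r>1$. The form $f_1^*dx-dx$ has zero integral and compact support in the connected set $\Omega\setminus\iota_0(\ov B_r)$. By Moser's theorem \cite{Mo} in that set, we may assume that $f_1$ preserves volume. By the same theorem with a parameter, we may assume that all the $f_t$ do.

Write $f_t\circ\iota_0=(1-t)\iota_0+t\iota_1+t(1-t)g(t,\cdot)$, approximate $g$ by a polynomial, and apply \eqref{hat}. This gives an analytic path $\iota_t$ of charts in $\Omega$ from $\iota_0$ to $\iota_1$.

For $t$ near a given $t_0$, the maps $\iota_{t_0}^{-1}\circ\iota_t$ are generated by divergence-free fields that are holomorphic on a fixed convex neighborhood of $\ov B_1$. By Lemma \ref{approx}, the conclusion holds for the pair $\iota_t,\iota_{t'}$ when $t,t'$ are near $t_0$. The conclusion is a transitive relation between charts, so the lemma follows by compactness of $[0,1]$.
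\end{proof}

\subsection{Exponential decomposition and iteration}

\begin{lemma}\label{expo}
Let $Q\subset\C^3$ be compact and convex, and let $0<d<1$. Every bounded holomorphic divergence-free field $f$ on $V_d(Q)$ can be written on $Q$ as
\[
f(z)=\int_{\C^3}e^{\zeta\cdot z}\,\zeta\times d\mu(\zeta),\qquad
\int(1+|\zeta|)\,e^{H_Q(\zeta)+d|\zeta|/8}\,d|\mu|\le Cd^{-6}\|f\|_{V_{3d/4}(Q)}.
\]
The $\C^3$-valued measure $\mu$ depends linearly on $f$, and $C$ depends only on a bound for the diameter of $Q$.
\end{lemma}

\begin{proof}
By Poincar\'e's formula, $f=\curl A$ with $\|A\|\le C\|f\|$ on $V_{3d/4}(Q)$. Let $\varrho$ be a mollification of the distance to $Q$ at scale $d/8$. It is convex, and $O=\{\varrho<d/2\}$ lies between $V_{3d/8}(Q)$ and $V_{5d/8}(Q)$. On $\partial O$, the vector $\nu=2\partial\varrho/\partial z$ satisfies $3/5\le|\nu|\le1$, and the second derivatives of $\varrho$ are $O(1/d)$. The Cauchy--Leray formula for convex domains \cite[Chapter IV]{Ra} reads
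\[
A(z)=\int_{\partial O}\frac{A(w)\,dS(w)}{(\nu(w)\cdot(w-z))^3}=\frac12\int_{\partial O}\int_0^\infty t^2e^{t\nu(w)\cdot(z-w)}A(w)\,dt\,dS(w).
\]
Here $dS$ is a constant multiple of $\partial\varrho\wedge(\bar\partial\partial\varrho)^2$, of mass $O(d^{-2})$. Let $\mu$ be the image of $\frac12t^2e^{-t\nu\cdot w}A\,dt\,dS$ under $\zeta=t\nu(w)$. The bound follows from $\re\nu\cdot w=H_O(\nu)\ge H_Q(\nu)+3d|\nu|/8$.
\end{proof}

A \emph{scale} is a family $(E_s)_{0\le s\le1}$ of nonempty bounded symmetric open sets such that $V_{c\sigma}(E_{s-\sigma})\subset E_s$ for some $c>0$. From now on $\sigma$ is small, and $N$ denotes exponents independent of $\sigma$, $s$ and $f$, which may increase from line to line.

\begin{lemma}\label{iter}
Let $E_s\subset E'_s$ be two scales. Assume that $(E_s)$ is the image of a scale of convex sets by a real map with Jacobian $1$, biholomorphic near their closures. Suppose that for $s\in[1/2,1]$ and all small $\sigma$ we are given continuous maps
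\[
f\mapsto b(f)\in\cV(E'_{s-\sigma}),\qquad f\mapsto P(f)\in\cD(E_{s-\sigma},1),
\]
defined for $f\in\cV(E_s)$ with $\|f\|\le\sigma^N$, such that
\begin{equation}\label{step}
\|b(f)\|_{E'_{s-\sigma}}\le\sigma^{-N}\|f\|,\qquad\|P(f)-\id+b(f)-f\|_{E_{s-\sigma}}\le\sigma\|f\| .
\end{equation}
Then there is an operator $\varphi\mapsto\rho$ from $E_1$ to $E'_0$ such that
\[
\rho\circ\varphi=\lim_{n\to\infty}P_n\circ\dots\circ P_0\quad\text{on }E_0 .
\]
Here $P_n=P(f_n)$ is taken with $\sigma=\sigma_n=2^{-n}\sigma_0$, for a fixed $\sigma_0$, and
\begin{equation}\label{fast}
\|f_n\|\le2\cdot2^{-n(n-1)/2}\|\varphi-\id\|_{E_1}.
\end{equation}
Each $f_n$ depends continuously on $\varphi$.
\end{lemma}

\begin{proof}
Fix a small $\sigma_0\le1/32$. Put $s_0=1$, $s_{n+1}=s_n-4\sigma_n$, $\eps_0=\|\varphi-\id\|_{E_1}$ and $\eps_{n+1}=3\sigma_n\eps_n$. For any given $N'$, we have $\eps_n\le\sigma_n^{N'}$ for all $n$ if $\eps_0$ is small. We construct $\varphi_n\in\cD(E_{s_n},\eps_n)$, starting from $\varphi_0=\varphi$.

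Let $g=\varphi_n-\id$. Since $\det(I+dg)=1$, we have $\dv g=O(\sigma_n^{-2}\eps_n^2)$ on $E_{s_n-\sigma_n}$. On a convex set containing a real point $z_0$, a function $q$ is the divergence of $(z-z_0)\int_0^1t^2q(z_0+t(z-z_0))\,dt$. Using this formula in the coordinates where $E_s$ is convex, we obtain $f_n\in\cV(E_{s_n-\sigma_n})$ with $f_n-g=O(\sigma_n^{-2}\eps_n^2)$.

Let $b_n=b(f_n)$ and $P_n=P(f_n)$. These are defined on $E_{s_n-2\sigma_n}$, where $b_n$ and $P_n-\id$ are $O(\sigma_n^{-N}\eps_n)$. Hence
\[
\varphi_{n+1}=e^{-b_n}\circ\varphi_n\circ P_n^{-1}
\]
is defined on $E_{s_{n+1}}$. By Cauchy's estimates it equals $\id-b_n+g-(P_n-\id)+O(\sigma_n^{-N}\eps_n^2)$. By \eqref{step}, it is within $3\sigma_n\eps_n$ of the identity, as required.

On $E_0$ we now have $e^{-b_n}\circ\dots\circ e^{-b_0}\circ\varphi=\varphi_{n+1}\circ P_n\circ\dots\circ P_0$. The displacements of the factors are summable, uniformly in $\varphi$, with sum $O(\eps_0)$. So $\rho=\lim e^{-b_n}\circ\dots\circ e^{-b_0}$ exists on $E_0'$ and has the stated properties.
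\end{proof}

\subsection{Removing singularities near one point}\label{Skey}
We fix $R>1$ and a chart $\kappa$ of $\ov B_R$ such that
\[
\kappa(\ov B_1)\subset\Omega,\qquad\kappa(a)\notin\ov\Omega,\qquad\text{where }a=Re_1 .
\]
To obtain it, take $R$ close to $1$. Compose $\iota_0$ with a volume-preserving diffeomorphism, compactly supported in the connected set $\Omega^\sharp\setminus\iota_0(\ov B_1)$, which moves $\iota_0(a)$ out of $\ov\Omega$. Then approximate by a chart. Let $J$ be the convex hull of $\ov B_1\cup\{a\}$.

The next proposition is the main step. The map $\varphi$ in it need not extend to the point $a$, whereas $\rho$ does.

\begin{proposition}\label{P2}
There exist a bounded symmetric open set $Z\supset\ov B_1$ with $\ov Z\subset\{x_1<R\}$, a symmetric open neighborhood $J'\subset\C^3$ of $J$, and an operator $\varphi\mapsto\rho$ from $Z$ to $J'$, such that
\[
\rho\circ\varphi=\kappa^{-1}\circ\Phi\circ\kappa\quad\text{on }\ov B_1,
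\]
where $\Phi$ is the time-one map of a potential flow $\nabla\theta$. Moreover $\theta\to0$ in $C^\infty$ as $\|\varphi-\id\|_Z\to0$.
\end{proposition}

\begin{proof}
\textbf{1. The polyhedra.} In the physical space, take orthonormal coordinates centered at $\kappa(a)$ in which the differential of $(\kappa^{-1})_1$ at $0$ is a positive multiple of $dx_1$. Near $0$, the set $\kappa(J)$ lies in a cone $\{x_1\le-c_0|x|\}$ with $c_0>0$. Choose $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$ and $\beta<c_0\alpha$. Let $\mathcal C\subset\C^3$ be the cone defined by
\[
\alpha x_1+\beta|x_2|+|y_3|<0,\quad\alpha x_1+\beta|x_3|+|y_2|<0,\quad\alpha x_1-\beta x_2+|\beta y_1+\alpha y_2|<0 .
\]
On $\mathcal C$ we have $|z|\le C|x_1|$. With $M=4+3/(1-\alpha)$, put
\begin{gather*}
A_s=\big((1+s)e_1+\mathcal C\big)\cap\{x_1+|y_2|<s-2\},\\
E'_s=\big((1+s)e_1+\mathcal C\big)\cap\{x_1>-M-s\},\qquad E_s=A_s\cap E'_s .
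\end{gather*}
The families $E_s\subset E_s'$ are convex scales, and $E_s$ is $E'_s$ with its tip cut off. The set $A_s$ is defined by twelve inequalities of the form $v\cdot x+v'\cdot y<\mathrm{const}$, with $v,v'$ orthonormal and $v_1\ge\alpha$. In other words,
\[
A_s=\{\re\zeta_j\cdot z<c_j(s),\ 1\le j\le12\},\qquad\zeta_j\cdot\zeta_j=0,\quad\re\zeta_j\cdot e_1\ge\alpha .
\]
The $\zeta_j$ span $\C^3$ over $\R$, because $A_s$ contains no line. Fix $\Lambda$ with $\ov{E_1'}\subset\{|z|<\Lambda/2\}$.

We now choose the unit of length of these coordinates very small, which does not affect the notions of harmonic gradient or of potential flow. Then $(\kappa^{-1})_1=R+\tau(z_1+o(1))$ on bounded sets, where $\tau>0$ tends to $0$ with the unit. Put $J_-=J\cap\{x_1\le R-3\tau\}$ and $J_+=J\cap\{x_1\ge R-3\tau\}$. For a small enough unit, we have $\ov B_1\subset J_-$ and
\begin{gather*}
\ov B_{4\Lambda}\subset\Omega^\sharp\setminus\ov\Omega,\qquad\kappa^{-1}(\ov{E_1})\subset\{x_1<R\},\\
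\kappa(J_+)\subset E_0',\qquad\kappa(J_-\cap J_+)\subset E_0,\qquad\kappa(J_-)\cap\ov B_{4\Lambda}\subset A_0 .
\end{gather*}
We take for $Z$ a small symmetric neighborhood of $J_-\cup\kappa^{-1}(\ov{E_1})$.

\smallskip\noindent
\textbf{2. Making harmonic functions admissible.} Let $g$ be a real entire harmonic function with $|g|\le1$ on $A_0\cap B_{4\Lambda}$, and let $0<\eta<1/2$. We claim that there is a function $h$, harmonic in $\Omega\cup B_\Lambda$ and near the closure of a fixed real neighborhood $O$ of $\kappa(J_-)$, such that $\nabla h$ is admissible and
\begin{equation}\label{adm}
\|\nabla h-\nabla g\|_{E_1'}\le\eta,\qquad\|h\|_{C^l(\ov\Omega\cup\ov O)}\le C_l\,\eta^{-C}\quad\text{for all }l.
\end{equation}
Take $\chi\in C_0^\infty(B_{4\Lambda})$ equal to $1$ on $B_{2\Lambda}$, and $\chi_1\in C_0^\infty(A_0\cap\R^3)$ equal to $1$ near $\kappa(J_-)\cap\ov B_{4\Lambda}$. By interior estimates, $\chi_1\Delta(\chi g)$ is bounded independently of $g$. So $w=\cN(\chi_1\Delta(\chi g))$ is bounded, and it is harmonic in $B_{2\Lambda}$. Apply Lemma \ref{runge} to $w$ with $V=B_\Lambda$, and put
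\[
h=\chi g-w+\cN f .
\]
In $\Omega^\sharp$ we have $\Delta h=(1-\chi_1)\Delta(\chi g)$. This vanishes in $\Omega\cup B_{2\Lambda}$ and near $\kappa(J_-)$, and \eqref{adm} follows from elliptic estimates.

\smallskip\noindent
\textbf{3. Verification of \eqref{step}.} Let $f\in\cV(E_s)$, $\eps=\|f\|$ and $s'=s-\sigma/2$. Apply Lemma \ref{expo} with $Q=\ov{E_{s'}}$ and $d=c\sigma/2$. Set
\[
\cO=\{\zeta:H_{E'_{s'}}(\zeta)>H_Q(\zeta)\},\qquad b(f)=\Re\int_{\C^3\setminus\cO}e^{\zeta\cdot z}\,\zeta\times d\mu .
\]
Then $b(f)$ is holomorphic on $E'_{s'}$ and bounded there by $\sigma^{-N}\eps$.

Let $\zeta\in\cO$, and let $z_0=x+\ii y$ maximize $\re\zeta\cdot z$ on $Q$. We must have $x_1+|y_2|=s'-2$. Otherwise $z_0$ would be a local, hence global, maximum point on $\ov{E'_{s'}}$. Since also $|y_2|\le\alpha(1+s'-x_1)$, we get $x_1\ge-3/(1-\alpha)>-M$. So only constraints of $A_{s'}$ are active at $z_0$, and Farkas' lemma gives
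\begin{equation}\label{farkas}
\zeta=\zeta(\lambda),\qquad H_Q(\zeta)=\sum\lambda_jc_j(s'),\qquad\lambda_j\ge0,\qquad\sum\lambda_j\le|\zeta|/\alpha .
\end{equation}
Use the notation \eqref{defF} with $c_j=c_j(s')$. Then $e^{\zeta\cdot z}\zeta\times m=e^{H_Q(\zeta)}F_\lambda^m$, and \emph{each} factor $g_j$ is bounded by $1$ on $A_{s'}\supset A_0$.

We now discretize the integral over $\cO$. The region $|\zeta|>\sigma^{-2}$ contributes at most $\sigma^{-N}e^{-c/\sigma}\eps$ on $Q$. Cover $[0,\sigma^{-2}/\alpha]^{12}$ by a grid of closed cubes of side $\sigma^{N_1}$ in $[0,\infty)^{12}$. The $\zeta$ which satisfy \eqref{farkas} with $\lambda$ in a given cube form a compact set. This yields a Borel partition of the remaining region, indexed by the cubes and independent of $f$.

Decompose $\mu$ in the basis of Lemma \ref{brackets}. For each cube and each $m$, pick $\lambda$ in the cube with $|\Pi_m(\lambda)|\ge c\sigma^{N_1\deg\Pi_m}$. This is possible because the top-order Taylor coefficients of $\Pi_m$ do not depend on the base point. On $Q$, the field $F^m_\lambda$ is $C\sigma^{-2}$-Lipschitz in $\lambda$. So, for $N_1$ large and fixed, replacing $\lambda$ by the chosen point costs $O(\sigma^2\eps)$ in total. By Lemma \ref{brackets} we obtain
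\begin{equation}\label{finite}
f-b(f)=\sum_{l=1}^{L}\gamma_l(f)\,Y_l+O(\sigma^2\eps)\ \text{ on }Q,\qquad L\le\sigma^{-N},\quad|\gamma_l(f)|\le\sigma^{-N}\eps .
\end{equation}
The $\gamma_l$ are real, linear and continuous. The $Y_l$ are Lie monomials of length at most $36$, independent of $f$. Their entries are real entire harmonic gradients $\nabla g$, with $|g|\le C$ on $A_0\cap B_{4\Lambda}$ and $|\nabla g|\le C\sigma^{-2}$ on $Q$.

Replace each entry by the admissible field of Step 2, with $\eta=\sigma^{N_2}$. For $N_2$ large and fixed, Cauchy's estimates show that \eqref{finite} still holds on $E_{s-\sigma}$. Let $P(f)$ be the composition of the words $W_{Y_l}(\gamma_l(f))$ in these new entries. By \eqref{comm} and Cauchy's estimates,
\[
P(f)=\id+\sum\gamma_l(f)Y_l+O(\sigma^{-N}\eps^{1+1/36})\quad\text{on }E_{s-\sigma}.
\]
This gives \eqref{step} when $\eps$ is below a large fixed power of $\sigma$.

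\smallskip\noindent
\textbf{4. The control.} Apply Lemma \ref{iter} to $\kappa\circ\varphi\circ\kappa^{-1}$, and call $\tilde\rho$ the resulting map on $E_0'$. The word $P_n$ consists of at most $\sigma_n^{-N}$ flows of admissible fields $\nabla h$. Their times are at most $\sigma_n^{-N}\|f_n\|^{1/36}$, and $\|h\|_{C^l(\ov\Omega\cup\ov O)}\le C_l\sigma_n^{-N}$.

Run these flows one after the other, with bump functions in time, on equal subintervals of $I_n=[\frac12-2^{-n-2},\frac12-2^{-n-3}]$. Put $\theta=0$ outside the $I_n$. The potential so defined satisfies
\[
\|\theta\|_{C^l(I_n\times(\ov\Omega\cup\ov O))}\le C_l\,\sigma_n^{-N(l+1)}\|f_n\|^{1/36}.
\]
By \eqref{fast}, the right-hand side decreases faster than any exponential in $n$. Hence $\theta$ is smooth, also at $t=1/2$, and it tends to $0$ in $C^\infty$ as $\varphi\to\id$.

Since $\theta$ is harmonic in $O$ and small, the time-one map $\Phi$ is holomorphic and close to $\id$ on a fixed complex neighborhood of $\kappa(J_-)$. It depends continuously on $\varphi$. Define
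\[
\rho=\kappa^{-1}\circ\Phi\circ\kappa\circ\varphi^{-1}\ \text{ near }J_-,\qquad\rho=\kappa^{-1}\circ\tilde\rho\circ\kappa\ \text{ near }J_+ .
\]
By Lemma \ref{iter}, the two formulas agree near $J_-\cap J_+\subset\kappa^{-1}(E_0)$. They define $\rho$ on $J'=V_\eta(J)$ for a small fixed $\eta$.
\end{proof}

\subsection{Exposing boundary points}
Fix concentric closed balls $K\Subset K'\Subset K''\subset B_1$, and let
\[
U=\{\varrho<0\},\qquad\varrho(z)=|x|^2+|y|^2/\delta^2-1 .
\]
We choose $\delta<1$ so small that $V_{3\delta}(J)\subset J'\cap W_\kappa$, and that $\ov U$ lies in the neighborhoods given by Lemma \ref{global} for the pairs $(\kappa,\iota_0)$ and $(\kappa,\iota_1)$.

\begin{lemma}\label{expose}
For each $p\in\partial U$, there is a word $\Phi$ in $\cH$ which keeps $\kappa(K'')$ in $\kappa(B_1)$ and has the following properties. The map $G=\kappa^{-1}\circ\Phi\circ\kappa$ is biholomorphic near $\ov U$, we have $G(\ov U)\subset J'$, and for some $\ell\in\C^3$ and $c>0$,
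\begin{equation}\label{peak}
\re\ell\cdot(G(z)-G(p))\le-c|z-p|^2\ \text{ on }\ov U,\qquad H_Z(\ell)<\re\ell\cdot G(p).
\end{equation}
\end{lemma}

\begin{proof}
Property \eqref{peak} is stable under $C^2$-small changes of $G$: it suffices to adjust $\ell$ so that $d(\ell\cdot G)(p)$ is unchanged. By Lemma \ref{approx}, it is therefore enough to obtain $G$ from flows of real entire divergence-free fields which keep $\ov U$ in $V_{3\delta}(J)$ and $K''$ in $B_1$.

Write $p=x_0+\ii y_0$, and choose $v\in\R^3$ orthogonal to $x_0$ and $y_0$ with $|x_0+v|=R$. After a rotation, which is such a flow, we may assume that $x_0+v=a$. Then $v_1>0$. The vector $\zeta=x_0-\ii y_0/\delta^2$ satisfies
\[
\zeta\cdot v=0,\qquad\re\zeta\cdot(z-p)\le-|z-p|^2/2\ \text{ on }\ov U .
\]
Let $q=p+v=a+\ii y_0$ and $\ell=(e_1-\ii t_1y_0)/v_1$, with $t_1>0$ small. Then
\begin{equation}\label{gap}
\ell\cdot v=1,\qquad H_{U\cup Z}(\ell)<\re\ell\cdot q,\qquad\re\ell\cdot\bar q<\re\ell\cdot q\ \text{ if }y_0\ne0 .
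\end{equation}
Choose $w$ with $\ell\cdot w=0$ and $\zeta\cdot w=1$, real if $p$ is real.

Let $F$ be a polynomial with nonnegative coefficients, with $F(0)=0$ and $F(1)=1$, which maps the closed unit disc into a neighborhood of $[0,1]$ of width $\delta/(4|v|)$. A normalized Taylor polynomial of $\log(1-st)/\log(1-s)$ in the variable $t$, with $s<1$ close to $1$, will do. For $n$ large, put
\[
\alpha=\frac{n\zeta-\ell}{F'(1)},\qquad v_n=v+\frac wn,\qquad X(z)=F\big(e^{\alpha\cdot(z-p)}\big)\,v_n .
\]
We have $\ell\cdot v_n=1$ and $\alpha\cdot v_n=0$. So $X$ is divergence-free, and its flow is $S_t=\id+tX$.

For $z\in\ov U$, let $d=|z-p|$ and $h=\re\ell\cdot(z-p)$. Then
\begin{equation}\label{alpha}
F'(1)\re\alpha\cdot(z-p)\le-h-nd^2/2\le C/n .
\end{equation}
Thus $X$ is exponentially small on $\ov U$ outside any fixed neighborhood of $p$, and points near $p$ move close to the segment $[p,q]$. For $n$ large, the trajectories of $\ov U$ stay in $V_{2\delta}(J)$ and those of $K''$ in $B_1$.

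Since $F$ has nonnegative coefficients, \eqref{alpha} gives, for $0<A\le n/2$ and $d\le1/A$,
\[
\re\ell\cdot(S_1(z)-S_1(p))\le h+F\big(e^{-(h+Ad^2)/F'(1)}\big)-1\le-(A-C)d^2 .
\]
Here $C$ is independent of $A$ and $n$, because the exponent is $O(d)$. Fix $A=C+1$. For $d\ge1/A$, the left-hand side equals $h-1+o(1)$, which is below a negative constant by \eqref{gap}. Also $S_1(p)\to q$. So $S_1$ satisfies \eqref{peak}, uniformly for large $n$. If $p$ is real, so is $X$, and we are done.

If $p$ is not real, let $G$ be the time-one map of the real field $X+X^*$. Fix a small $d_0<|y_0|$ and let $\Sigma=\ov U\cap\{|z-\bar p|\ge d_0\}$. Since $\bar\zeta\cdot v=0$, we have $\bar\alpha\cdot v_n=O(1)$. On $V_{2/n}(\Sigma)$, it follows that $X^*\circ S_t=O(e^{-cn})$, while $(dS_t)^{\pm1}=O(n)$. The pull-back of $X^*$ by $S_t$ is therefore exponentially small there. By Cauchy's estimates, the flow of $X+X^*$ is exponentially close to $S_t$ in $C^2(\Sigma)$.

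By symmetry, the same flow is exponentially close to $S_t^*$ on $\ov U\setminus\Sigma$. On that set,
\[
\re\ell\cdot G(z)\le\re\ell\cdot\bar q+Cd_0+o(1),
\]
which is below $\re\ell\cdot q$ by a fixed amount. Finally, change $\ell$ by an exponentially small vector so that the differential of $\ell\cdot G$ at $p$ equals the former differential of $\ell\cdot S_1$. We obtain \eqref{peak} for $G$.
\end{proof}

\subsection{Enlarging the domain of holomorphy}
Say that $\psi$ is \emph{reachable on $K$} if $\kappa\circ\psi=\Phi\circ\kappa$ on $K$, where $\Phi$ is the time-one map of a potential flow keeping $\kappa(K)$ in $\Omega$. We use the same term for $K'$.

\begin{proposition}\label{P3}
There exist a dilate $U'\Supset U$ of $U$ and an operator $\varphi\mapsto\xi$ from $U$ to $U'$ such that $\varphi=\xi\circ\psi$ on $K$, where $\psi$ is reachable on $K$ and tends uniformly to $\id$ as $\varphi\to\id$.
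\end{proposition}

\begin{proof}
\textbf{1. Bumps.} Let $p\in\partial U$, let $G,\ell$ be given by Lemma \ref{expose}, and put $q=G(p)$. By \eqref{peak}, $G(U)$ is strongly convex near $q$, and $H_{Z'}(\ell)<\re\ell\cdot q$ for some bounded symmetric open $Z'\Supset Z$.

We claim that there are $t>0$, an open cone $\cO\ni\ell$ and a symmetric neighborhood $O_p$ of $\{p,\bar p\}$ with the following property. Let $U_-\subset U_+$ be symmetric domains, $C^2$-close to $U$ and equal outside $O_p$. Put
\[
Q_\pm=G(U_\pm)\cap\{\re\ell\cdot(z-q)>-t\},
\]
and let $Q_\pm^*$ be the conjugate sets. Then:
\begin{enumerate}
\item[(a)] $Q_\pm$ are convex and $G(U_+)=G(U_-)\cup Q_+\cup Q_+^*$. The sets $Q_+$ and $Q_+^*$ are equal if $p$ is real, and disjoint otherwise.
\item[(b)] For $\zeta\in\cO$, we have $\re\zeta\cdot z\le H_{Q_-}(\zeta)$ on $G(U_-)\cup Z'$, and also on $Q_+^*$ if $p$ is not real.
\item[(c)] For $\zeta\notin\cO$, we have $H_{Q_+}(\zeta)=H_{Q_-}(\zeta)$.
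\end{enumerate}
Indeed, first choose $t$ so small that the caps lie in the region of strong convexity, and that $Z'$, as well as $Q_+^*$ if $p$ is not real, lies in $\{\re\ell\cdot(z-q)<-2t\}$. If $p$ is real, the conormal $\ell$ is real too. Next choose $\cO$ narrow enough for (b). Finally choose $O_p$ so small that the part of $G(O_p)$ near $q$ lies in $\{\re\ell\cdot(z-q)>-t/2\}$, and that the outer conormals of $G(U_+)$ in its closure belong to $\cO$. For nonzero $\zeta\notin\cO$, a maximum point of $\re\zeta\cdot z$ on $\ov{Q_+}$ then lies outside that closure. So it belongs to $\ov{Q_-}$, which gives (c).

Cover $\partial U$ by finitely many such sets $O_1,\dots,O_k$, with maps $G_j$. Take symmetric functions $0\le\chi_j\in C_0^\infty(O_j)$ with sum $1$ near $\partial U$. For $\tau>0$ small and $-1\le\vartheta\le0$, put
\[
U_j(\vartheta)=\{\varrho<\tau(\chi_1+\dots+\chi_j+\vartheta)\}.
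\]
These domains are convex and $C^2$-close to $U$, and $G_j(U_j(0))\Subset J'$. Let $\vartheta_j=-j/(2k)$. Then $U_0(\vartheta_0)=U$, while $U_k(\vartheta_k)=\{\varrho<\tau/2\}$ is the required dilate $U'$.

It now suffices to find, for each $j$, an operator $\varphi\mapsto\varphi'$ from $U_{j-1}(\vartheta_{j-1})$ to $U_j(\vartheta_j)$ such that $\varphi=\varphi'\circ\psi_j$ on $K'$, where $\psi_j$ is reachable on $K'$ and tends to $\id$ with $\varphi$. We then take $\psi=\psi_k\circ\dots\circ\psi_1$ on $K$.

\smallskip\noindent
\textbf{2. Splitting.} Fix $j$ and write $G=G_j$. With $\vartheta(s)=\vartheta_j+(1+s)/(6k)$, consider the scales
\[
E_s=G\big(U_{j-1}(\vartheta(s))\big),\qquad E'_s=G\big(U_j(\vartheta(s))\big).
\]
Let $f\in\cV(E_s)$ and $s'=s-\sigma/2$, and form the caps $Q_\pm$ of $E_{s'}$ and $E'_{s'}$. Apply Lemma \ref{expo} on $\ov{Q_-}$. This gives $f=f'+f''$ on $Q_-$, where $f'$ is the integral over $\cO$ and $f''$ the integral over its complement. By (b), $f'$ is holomorphic on $E_{s'}\cup Z'$, and also on $Q_+^*$ if $p$ is not real. By (c), $f''$ is holomorphic on $Q_+$. Both are bounded by $\sigma^{-N}\|f\|$ on these sets.

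Put $Y=\Re f'$ if $p$ is real, and $Y=f'+(f')^*$ otherwise. The field $b=f-Y$ extends from $E_{s'}$ to $Q_+$, as $\Re f''$ in the first case and as $f''-(f')^*$ in the second. By (a) and symmetry, it extends to $E'_{s'}$. With $P(f)=e^Y$, condition \eqref{step} holds.

Lemma \ref{iter}, applied to $G\circ\varphi\circ G^{-1}$, gives a map $\rho_1$ on $E_0'$ such that
\[
\rho_1\circ G\circ\varphi\circ G^{-1}=\varphi_1:=\lim e^{Y_n}\circ\dots\circ e^{Y_0}\quad\text{on }E_0 .
\]
The fields $Y_n$ are also holomorphic on $Z'$, with norms at most $\sigma_n^{-N}\|f_n\|$. By \eqref{fast}, $\varphi\mapsto\varphi_1$ is thus an operator to $E_0\cup Z$.

\smallskip\noindent
\textbf{3. Conclusion.} Proposition \ref{P2}, applied to $\varphi_1$, gives $\rho_2$ on $J'\Supset E_0'$ and a potential flow with $\rho_2\circ\varphi_1=\kappa^{-1}\circ\Phi\circ\kappa$ on $\ov B_1\supset G(K')$. Let $\rho=G^{-1}\circ\rho_2\circ\rho_1\circ G$, which is defined on $U_j(\vartheta(0))$. Then
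\[
\rho\circ\varphi=\psi_j:=G^{-1}\circ(\kappa^{-1}\circ\Phi\circ\kappa)\circ G\quad\text{on }K'.
\]
To reach $\psi_j$, run the word defining $G$, then the potential flow, then the reversed word. For $\varphi$ near $\id$, the middle flow is small and keeps $\kappa(G(K'))$ inside $\kappa(G(K''))$. So $\kappa(K')$ stays in $\Omega$ throughout. We take $\varphi'=\rho^{-1}$ on $U_j(\vartheta_j)$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
By reversal and concatenation, it suffices to go from $\kappa$ to $\iota$, for $\iota\in\{\iota_0,\iota_1\}$. Shrink $U'$ so that it lies in $W_\kappa$ and in the neighborhood of Lemma \ref{global}, and fix a dilate $U''$ with $U\Subset U''\Subset U'$. For a small fixed $\eps>0$, let
\[
\mathcal K=\{\xi:U'\to\C^3\text{ real holomorphic},\ \|\xi-\id\|_{U'}\le\eps\}.
\]
This set is convex, and it is compact for locally uniform convergence.

For $\xi\in\mathcal K$, the corrections \eqref{hat} of $\id+t(\xi-\id)$, $0\le t\le1$, join $\id$ to $\hat\xi$. They are generated by small divergence-free fields, which are holomorphic on a fixed convex neighborhood of $\ov{U''}$ and continuous in $\xi$. Let $\eta>0$. Lemma \ref{approx} gives words $\Phi_\xi$, continuous in $\xi$ and keeping $\kappa(K')$ in $\kappa(B_1)$, such that $\kappa^{-1}\circ\Phi_\xi\circ\kappa$ is within $\eta$ of $\hat\xi$ on $\ov{U''}$. Let $\Phi_0$ be the word given by Lemma \ref{global} for $(\kappa,\iota)$ and $\eta$. Then
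\[
\Xi_\xi=\iota^{-1}\circ\Phi_0\circ\Phi_\xi\circ\kappa
\]
is within $2\eta$ of $\hat\xi$ on $U''$. So $\hat\xi\circ\Xi_\xi^{-1}\in\cD(U,C\eta)$, continuously in $\xi$. By Proposition \ref{P3},
\[
\hat\xi\circ\Xi_\xi^{-1}=\mathcal T(\xi)\circ\psi_\xi\quad\text{on }K,
\]
with $\psi_\xi$ reachable on $K$. For $\eta$ small, $\mathcal T$ maps $\mathcal K$ continuously into itself, and $\psi_\xi(K)\subset K'$.

By the Schauder--Tychonoff theorem, $\mathcal T$ has a fixed point $\xi$. It has Jacobian $1$, so $\hat\xi=\xi$. As $\xi$ is injective on $U$, we get $\Xi_\xi\circ\psi_\xi=\id$ on $K$, that is,
\[
\Phi_0\circ\Phi_\xi\circ\kappa\circ\psi_\xi=\iota\quad\text{on }K.
\]
The concatenation of the three corresponding potential flows keeps $\kappa(K)$ in $\Omega$. This proves Proposition \ref{P1}. \qed

\section{Proof of Theorem \ref{main}}\label{S3}

To handle $u_0$ and $u_1$, we bring the fluid to rest without losing $D$. The argument follows the return method of \cite{Co,Gl}.

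\begin{proposition}\label{P4}
Let $D$, $\Gamma$ and $u_0$ be as in Theorem \ref{main}. For every $T>0$, there is a smooth solution of \eqref{euler} which starts from $u_0$, vanishes near $t=T$, and keeps $D$ in $\Omega$.
\end{proposition}

If $u_0$ is a gradient, take $u=\mu(t)u_0$, where $\mu(0)=1$ and $\mu$ decreases quickly to $0$. We therefore assume that $\Gamma$ meets every component of $\partial\Omega$.

\subsection{Preliminaries}
Let $\mathbb P$ be the Leray projector in $\Omega$. Near $D$, the field $u_0$ is a gradient. Hence
\[
u_0=\nabla q_0+\mathbb Pm_0,
\]
where $\nabla q_0$ is admissible and $m_0\in C_0^\infty(\R^3;\R^3)$ vanishes near $D$. Let $\ov V\subset\Omega\setminus\supp m_0$ be a smooth ball whose interior $V$ contains $D$.

\begin{lemma}\label{flush}
There is $\bar y\in C_0^\infty((0,1)\times\R^3;\R^3)$ whose restriction to $\ov\Omega$ is a potential flow, whose flow keeps $D$ in $V$, and which takes each point of $\ov\Omega\cap\supp m_0$ outside $\ov\Omega$ at some time.
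\end{lemma}

\begin{proof}
Let $b$ be a point of the closure of $\hO$, outside $\ov V\cup\ov\omega$. Let $T_b$ be $\R^3$ if $b\in\hO$, and the tangent plane to $\partial\hO$ otherwise. We claim that the closure of $\{(Y|_{\ov V},Y(b)):Y\in\cH\}$ in $C(\ov V)^3\times T_b$ contains $\{0\}\times T_b$.

Let $L$ be a continuous linear form vanishing on that set. By the $W^{2,4}$ estimate for the Neumann problem, $L(\nabla\cN g)=\int vg$ for all $g\in L^4(\hO)$, with some $v\in L^{4/3}$ vanishing in $\omega$. Thus $L(\nabla\psi)=\int v\,\Delta\psi$ for all smooth $\psi$ with $\partial_n\psi=0$ on $\partial\hO$. It follows that $v$ is harmonic in the connected set $\hO\setminus(\ov V\cup\{b\})$, so it vanishes there. Taking $\psi=0$ near $\ov V$, with $\nabla\psi(b)\in T_b$ arbitrary, we see that $L$ vanishes on $\{0\}\times T_b$. This proves the claim.

Each $b\in\ov\Omega\cap\supp m_0$ can be joined to a point outside $\ov\Omega$ by a smooth path, lying either in $\Omega^\sharp\setminus\ov V$ or in $\partial\hO$. By the claim and a partition of unity in time, this path is a trajectory of a time-dependent combination of fields of $\cH$ which is arbitrarily small on $V$. In particular $D$ stays in $V$. Cut this field off near $\ov\omega$, extend it to $\R^3$ with compact support, and run it forwards and then backwards. The resulting flow ends at the identity, and it takes a neighborhood of $b$ outside $\ov\Omega$ at some time. By compactness, it suffices to concatenate finitely many such flows.
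\end{proof}

\subsection{A fixed point operator}
By a partition of unity, $m_0=\sum m_{0,j}$ in $\Omega$, where the flow of $\bar y$ takes $\supp m_{0,j}$ outside $\ov\Omega$ during some time interval. Let $\beta_j$ be a smooth function that passes from $1$ to $0$ inside this interval. Let $\mu$ be smooth, equal to $1$ near $t=0$ and to $0$ near $t=1$. Let $\pi$ be a linear extension operator from $\ov\Omega$ to fields supported in a fixed ball, continuous in all the norms $\|\cdot\|_k$ of $C^{k,1/2}$.

Let $v\in C([0,1];C^\infty(\ov\Omega;\R^3))$ satisfy $\|v(t)\|_2\le\nu$. Put $\tilde u=\bar y+\pi v$ and solve in $\R^3$
\begin{equation}\label{transport}
\partial_tm_j+(\tilde u\cdot\nabla)m_j+(\nabla\tilde u)^Tm_j=0,\qquad m_j(0)=m_{0,j}.
\end{equation}
Thus $m_j$ is transported as a $1$-form, and $\curl m_j$ as a $2$-form. We fix $\nu\le1$ so small that the flow of $\tilde u$ keeps $D$ in $V$, and that $m_j(t)=0$ in $\Omega$ for $t\in\supp\beta_j'$. For $0<\eps\le1$, define
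\[
\mathcal F(v)=\eps\Big(\mu\nabla q_0+\mathbb P\sum\beta_jm_j\Big).
\]

\subsection{Finding a fixed point}
Recall the div--curl estimate
\[
\|\mathbb Pm\|_k\le C_k(\|\curl m\|_{k-1}+\|m\|_{L^2}).
\]
Since $\tilde u$ is bounded in $C^{2,1/2}$, the tame estimates for transport equations \cite[Chapter 3]{BCD}, applied to the inverse flow, give
\[
\|\mathcal F(v)(t)\|_k\le\eps\,C_k\Big(1+\int_0^t\|v(s)\|_k\,ds\Big),\qquad k\ge2 .
\]
If $2\eps C_2\le\nu$, the operator $\mathcal F$ therefore preserves the closed convex set defined by
\[
\|v(t)\|_2\le\nu,\qquad\|v(t)\|_k\le C_ke^{C_kt}\quad(k\ge3).
\]
It is continuous on this set, by continuous dependence of flows. By \eqref{transport}, $\partial_t\mathcal F(v)$ is bounded in every $C^k$, so the image is relatively compact. The Schauder--Tychonoff theorem gives a fixed point $v$, which is smooth in time by \eqref{transport}.

Let $u=\bar y+v$. This field is divergence-free and tangent to $\partial\Omega\setminus\Gamma$. It equals $\eps u_0$ at $t=0$ and vanishes near $t=1$. In $\Omega$ we have $u=m+\nabla\psi$, where $m=\eps\sum\beta_jm_j$ solves the equation in \eqref{transport}, since $\beta_j'm_j=0$ there. Hence
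\[
\partial_tu+(u\cdot\nabla)u=\nabla\big(\partial_t\psi+u\cdot\nabla\psi-|u|^2/2\big).
\]
For $\eps<T$, the field $\eps^{-1}u(t/\eps,x)$, extended by $0$ for $t\ge\eps$, proves Proposition \ref{P4}. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is the argument of \cite{GH2}. A neighborhood of $D$ stays in $\Omega$ and remains irrotational. So $u(t)$ is harmonic on a uniform neighborhood of $\phi^u(t,0,D)$, hence holomorphic and bounded on a uniform complex one. Its flow is therefore analytic near $D$.

Assume (ii). Apply Proposition \ref{P4} in time $T/3$ to $(D,u_0)$ and to $(\Psi(D),-u_1)$. By what precedes, the final flow maps $\Psi_0$ and $\Psi_1$ of these two solutions are analytic near $D$ and $\Psi(D)$ respectively. So $\Psi'=\Psi_1\circ\Psi\circ\Psi_0^{-1}$ is an analytic embedding into $\Omega$, with Jacobian $1$, of a smooth ball $D'\subset\Omega$ containing $\Psi_0(D)$ in its interior.

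By Moser's argument, recalled below, $D'$ is the image of a round ball by a smooth map with Jacobian $1$. Approximate this map by a chart on a slightly smaller ball, and dilate $\R^3$. We obtain a chart $\iota_0$ of $\ov B_1$ with values in $D'$ and $\Psi_0(D)\subset\iota_0(\ov B_r)$ for some $r<1$. Apply Proposition \ref{P1} with $\iota_1=\Psi'\circ\iota_0$.

We use the first solution on $[0,T/3]$, this potential flow, rescaled in time, on $[T/3,2T/3]$, and the time reversal $-u(T-t)$ of the second solution on $[2T/3,T]$. The three pieces vanish near the junctions, and together they give (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We need a diffeomorphism $D_0\to D_1$ with Jacobian $1$ which is analytic up to the boundary. We use the fact that solutions of the Dirichlet and Neumann problems with analytic data and analytic boundary are analytic up to the boundary \cite{Mor}.

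Approximate a smooth orientation-preserving diffeomorphism $D_0\to D_1$ in $C^3$ by a polynomial map $f_0$. Let $\mathrm{pr}$ be the nearest-point projection onto $\gamma_1$, which is analytic. Add to $f_0$ the harmonic extension of $(\mathrm{pr}\circ f_0-f_0)|_{\gamma_0}$, which is $C^1$-small. The result is an analytic diffeomorphism $f:D_0\to D_1$.

Let $j=\det df$, which has mean $1$. Solve $\Delta w=j-1$ in $D_0$ with zero Neumann data. Following Moser \cite{Mo}, let $g$ be the time-one map of $\nabla w/((1-t)j+t)$. It is an analytic diffeomorphism of $D_0$ with Jacobian $j$. Theorem \ref{main} applies to $\Psi=f\circ g^{-1}$.
\end{proof}

\end{document}
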